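\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title[Exponentials for Polynomial Diagrams]
      {Exponentials for Polynomial Diagrams:\\ Groupoids are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand\C{\mathbb{C}}
\newcommand\X{\mathbb{X}}
\newcommand\Set{\mathsf{Set}}
\newcommand\Span{\mathsf{Span}}
\newcommand\PE{\mathsf{PSim}}
\newcommand\Diag{\mathsf{Diag}}
\newcommand\One{\mathbf{1}}
\newcommand\Zero{\mathbf{0}}
\newcommand\Sg{\mathfrak{S}}
\newcommand\iso{\cong}
\newcommand\Bang{\mathord{!}}
\newcommand\der{\mathsf{der}}
\newcommand\dig{\mathsf{dig}}
\newcommand\con{\mathsf{con}}
\newcommand\wk{\mathsf{wk}}
\newcommand\tw{\mathsf{tw}}
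\newcommand\add{\mathrm{add}}

\begin{document}

\begin{abstract}
  We determine when Hyvernat's category of polynomial diagrams and simulations
  has exponentials. Over a nontrivial $n$-topos, it carries a linear
  exponential comonad if and only if~$n\geq2$. There is thus no exponential of
  any kind over sets, while groupoids and stacks give models of intuitionistic
  differential linear logic. Over every locally presentable, locally cartesian
  closed base, the category embeds fully in such a model. Finally, over a
  Grothendieck topos, the quotient that only remembers spans of states has
  free exponentials exactly when the topos is Boolean and its finite coverings
  have sections.
\end{abstract}

\maketitle

\section*{Introduction}

Hyvernat~\cite{Hy1} associates to each locally cartesian closed category~$\C$
a symmetric monoidal closed category~$\PE_\C$ of polynomial diagrams and
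simulations. His main result is that~$\PE_\Set$ is a model of full
intuitionistic linear logic, with a free exponential
\cite[Proposition~3.2]{Hy1}. The treatment of the exponential has two
restrictions. The base has to be~$\Set$, and the proof is only given for the
quotient~$\PE_{\Set\sim}$, in which simulations with isomorphic spans of states
are identified. We find out how far each restriction can be removed.

\begin{enumerate}
  \item \emph{For a nontrivial $n$-topos~$\C$, with~$0\leq n\leq\infty$, the
    category~$\PE_\C$ has a linear exponential comonad if and only
    if~$n\geq2$} (Propositions~\ref{prop:no} and~\ref{prop:yes}). When~$n\geq2$,
    it is even a model of intuitionistic differential linear logic, and its
    exponential is free in the homotopy coherent sense
    (Proposition~\ref{prop:free}). The negative half holds for all nontrivial,
    locally small, locally cartesian closed categories with small coproducts.

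  \item \emph{For every locally presentable, locally cartesian closed~$\C$,
    the category~$\PE_\C$ embeds fully in a model of intuitionistic
    differential linear logic}, by a functor preserving~$\otimes$, $\multimap$
    and finite sums of morphisms (Proposition~\ref{prop:embed}).

  \item \emph{For a Grothendieck topos~$\C$, the quotient~$\PE_{\C\sim}$ has
    free exponentials if and only if~$\C$ is Boolean and every finite covering
    in~$\C$ has a section.} If~$\C$ is not Boolean, the quotient has no
    exponential at all (Proposition~\ref{prop:quot}).
\end{enumerate}
In particular, the statement about~$\PE_\Set$ itself is false, and no other
choice of~$\Bang P$ can repair it. The statement about~$\PE_{\Set\sim}$ is the
special case~$\C=\Set$ of the third result.

Section~\ref{sec:prelim} describes simulations as spans of polynomials.
Section~\ref{sec:no} contains the obstruction, section~\ref{sec:yes} the models
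and the embedding, and section~\ref{sec:quot} deals with the quotient.

\subsection*{Related Works}

The companion paper~\cite{Hy2} recasts~\cite{Hy1} in terms of polynomial
functors, with the same two restrictions on the exponential.

Using finite families and permutations in place of multisets is an established
idea. It gives the exponential of generalized species~\cite{FGHW}, of
Melli\`es' homotopy span model of differential linear logic~\cite{Me19,MOV} and
of thin spans~\cite{CF}. Harington and Mimram~\cite{HM} develop free
exponentials for $\infty$-categories. The exponential of section~\ref{sec:yes}
is this construction, applied to each component of a polynomial. What we add
there is that it acts on simulations, and the full embedding. Groupoids are
usually motivated by the failure of particular candidates, words or multisets,
on spans of sets. Section~\ref{sec:no} excludes every candidate on simulations.
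Note that spans of sets, taken up to isomorphism, do have a free exponential
\cite[Appendix]{Hy1}.

The sufficiency part of our third result follows the strategy of~\cite{Hy1} and
uses the formula for free exponentials of~\cite{MTT,LMMP}. A free exponential
on an ordinary category with biproducts is always differential~\cite{BLO,Le},
so nothing more is needed to differentiate in the quotient.

\subsection*{Games}

Here is an informal picture of the obstruction. Take a game with two states~$t$
and~$o$, in which every round leads to~$o$. For each set~$K$, there is a
strategy~$u_K$ with one position over~$o$ and with~$K$ positions over~$t$. The
sum~$u_K+u_{K'}$ has two positions over~$o$, which differ only by the size of
their past. If the states of~$\Bang P$ form a set, a commutative contraction
has to put these two positions in some order. For large~$K$ and~$K'$, this
would give a bilinear way of computing the \emph{smaller} of two infinite
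cardinals, whereas sums and products return the larger one. With a groupoid of
states, no order needs to be chosen.


\section{Preliminaries, Simulations and Exponentials}
\label{sec:prelim}

\subsection{Base Categories}

We assume the axiom of choice. As in~\cite{Hy1}, the morphisms between two
polynomials may form a large collection. A category is \emph{trivial} if all
its objects are terminal, and a functor is \emph{left exact} if it preserves
finite limits.

An \emph{$n$-topos} is the category of $(n-1)$-truncated objects of an
$\infty$-topos \cite[\S6.4.1]{HTT}. Thus $0$-toposes are frames and $1$-toposes
are Grothendieck toposes. Groupoids, or stacks of groupoids on a small site,
form a $2$-topos. In a higher category, limits and colimits are meant in the
homotopy sense and ``isomorphism'' means equivalence. Higher categories are
only needed in section~\ref{sec:yes} and in the appendix.

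If~$\C$ has finite limits, $\Span_\C$ is the ordinary category of isomorphism
classes of spans. It is symmetric monoidal for the cartesian product of~$\C$.
We often name a span after its apex. A map~$f:X\to Y$ gives spans~$f_*:X\to Y$
and~$f^*:Y\to X$, both with apex~$X$. Every span has the form~$g_*f^*$, and
\begin{equation}\label{eq:BC}
  f^*g_*=g'_*f'^*
  \qquad\text{whenever $fg'=gf'$ is a pullback square.}
\end{equation}
The sum of parallel spans is the coproduct of their apexes.

\subsection{Simulations as Spans}

A \emph{polynomial} in~$\C$ is a diagram
\[
  P_I\xleftarrow{\ n\ }P_D\xrightarrow{\ d\ }P_A\xrightarrow{\ a\ }P_I
\]
of \emph{states}~$P_I$, \emph{moves}~$P_A$ and \emph{counter moves}~$P_D$.
Polynomials and natural transformations form a functor category~$\Diag_\C$,
whose limits and colimits are computed componentwise. A morphism of~$\Diag_\C$
is \emph{$a$-cartesian}, or \emph{$d$-cartesian}, if its naturality square
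at~$a$, or at~$d$, is a pullback. It is \emph{cartesian} if it is both. These
classes are closed under composition, pullback and finite products.

\begin{defi}
  A \emph{simulation} from~$P$ to~$Q$ is a span~$P\leftarrow M\to Q$
  in~$\Diag_\C$ whose left leg is $a$-cartesian and whose right leg is
  $d$-cartesian. Isomorphism classes of simulations form a symmetric monoidal
  subcategory~$\PE_\C$ of~$\Span_{\Diag_\C}$.
\end{defi}

This is the category of \cite[\S2]{Hy1}: we have only read the middle row of a
simulation diagram as a polynomial. A left exact functor~$\C\to\C'$ clearly
induces a strong symmetric monoidal functor~$\PE_\C\to\PE_{\C'}$. If~$f$ is
cartesian, both~$f_*$ and~$f^*$ are simulations.

Keeping only the states gives a strong symmetric monoidal
functor~$U:\PE_\C\to\Span_\C$. The quotient~$\PE_{\C\sim}$ identifies parallel
morphisms having the same image under~$U$.

\subsection{Exponentials}

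We refer to~\cite{Bi,Me09} for \emph{linear exponential comonads}. We
write~$\der$, $\dig$, $\con$ and~$\wk$ for dereliction, digging, contraction
and weakening, $m$ and~$m_0$ for the lax monoidal structure, and~$\tw$ for the
symmetry of~$\otimes$. The promotion of a point~$x:\One\to P$
is~$x^!=\Bang x\circ m_0$. Our negative results only use the following
consequences of the axioms:
\begin{equation}\label{eq:exp}
\begin{gathered}
  \der\circ x^!=x,\qquad \wk\circ x^!=1,\qquad
  \con\circ x^!=x^!\otimes x^!,\qquad \Bang f\circ x^!=(f\circ x)^!,\\
  m\circ(x^!\otimes y^!)=(x\otimes y)^!,\qquad
  m\circ\tw=\Bang\tw\circ m,\qquad \tw\circ\con=\con.
\end{gathered}
\end{equation}

There are two standard ways to obtain such a comonad \cite[\S7]{Me09}. The
first is to have \emph{free exponentials}, that is, a cofree commutative
comonoid on each object. The second, in the presence of finite biproducts, is
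to have a comonad with natural isomorphisms
$s:\Bang P\otimes\Bang Q\to\Bang(P\oplus Q)$ and~$s_0:\One\to\Bang\Zero$ which
make~$\Bang$ symmetric monoidal from~$\oplus$ to~$\otimes$ and satisfy
\begin{equation}\label{eq:seely}
  \Bang\langle\Bang\pi_1,\Bang\pi_2\rangle\circ\dig\circ s
  =s\circ(\dig\otimes\dig).
\end{equation}

In that situation, put~$\overline\wk=\Bang 0\circ s_0:\One\to\Bang P$
and~$\overline\con=\Bang[1,1]\circ s:\Bang P\otimes\Bang P\to\Bang P$. A
\emph{codereliction}~\cite{BCLS} is a natural map~$\overline\der:P\to\Bang P$
such that, with~$\partial=\overline\con\circ(1\otimes\overline\der)$,
\begin{equation}\label{eq:diff}
\begin{gathered}
  \wk\circ\overline\der=0,\qquad \der\circ\overline\der=1,\qquad
  \con\circ\overline\der=\overline\der\otimes\overline\wk+\overline\wk\otimes\overline\der,\\
  \dig\circ\partial=\partial\circ(\dig\otimes\partial)\circ(\con\otimes1).
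\end{gathered}
\end{equation}
A \emph{model of intuitionistic differential linear logic} is a symmetric
monoidal closed category with finite biproducts, a linear exponential comonad
and a codereliction.


\section{Ordinary Base Categories: the Obstruction}
\label{sec:no}

The aim of this section is:
\begin{prop}\label{prop:no}
  Let~$\C$ be a nontrivial, locally small, locally cartesian closed category
  with small coproducts. Then~$\PE_\C$ has no linear exponential comonad.
\end{prop}

\subsection{Spans of Functions}

The combinatorial part takes place in spans over the arrow
category~$\Set^\to$. For an object~$X=(X_1\to X_0)$ of~$\Set^\to$, we call the
elements of~$X_0$ \emph{vertices}, and we call an element of~$X_1$ an
\emph{arrow into} its image. Fix a vertex~$o$ of~$X$ and arrows~$s,t$ into~$o$.
A point~$x:\One\to X$ of~$\Span_{\Set^\to}$ is an object over~$X$. We say
that~$x$ has \emph{shape}~$(\kappa,\lambda)$ if
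\begin{itemize}
  \item it has exactly two vertices over~$o$,
  \item each of them receives exactly one arrow over~$s$,
  \item they receive respectively~$\kappa$ and~$\lambda$ arrows over~$t$.
\end{itemize}

\begin{lem}\label{lem:key}
  Let~$F:\mathbb L\to\Span_{\Set^\to}$ be a strong symmetric monoidal functor.
  Suppose given an object~$P$ of~$\mathbb L$, a choice of~$o,s,t$ in~$FP$, a
  morphism~$f:P\otimes P\to P$ with~$f\circ\tw=f$ and, for every infinite
  set~$K$, a point~$u_K:\One\to P$ and a cardinal~$c(K)\geq|K|$. Suppose that
  for all~$K$ and~$K'$,
  \[
    x_{K,K'}=F\big(f\circ(u_K\otimes u_{K'})\big)
    \quad\text{has shape}\quad\big(c(K),c(K')\big).
  \]
  Then~$\mathbb L$ has no linear exponential comonad.
\end{lem}

\begin{proof}
  Suppose that there is one. Put~$X=FP$ and~$Z=F(\Bang P)$, and choose spans
  \[
    Y_K:\One\to Z,\qquad G:Z\otimes Z\to Z,\qquad E:Z\to X\otimes X
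  \]
  representing the images under~$F$ of~$u_K^!$, of~$\Bang f\circ m$ and
  of~$(\der\otimes\der)\circ\con$. By~\eqref{eq:exp},
  \[
    G\circ\tw=G,\qquad\tw\circ E=E,\qquad
    E\circ G\circ(Y_K\otimes Y_{K'})=x_{K,K'}\otimes x_{K,K'}.
  \]
  The first equation provides an automorphism~$\rho$ of the apex~$G$ which
  exchanges the two components of the left leg and preserves the right leg. The
  second provides an automorphism~$\tau$ of the apex~$E$ which preserves the
  left leg and exchanges the two components of the right leg.

  Let~$W(K,K')$ be the apex of~$E\circ G\circ(Y_K\otimes Y_{K'})$. Its vertices
  are the tuples of vertices~$(y,y',g,e)$ of~$Y_K\times Y_{K'}\times G\times E$
  that match over~$Z$, and likewise for its arrows. The \emph{profile} of a
  vertex over~$(o,o)$ is the pair formed by the numbers of arrows it receives
  over~$(t,s)$ and over~$(s,t)$. We have three facts.
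  \begin{enumerate}
    \item[(a)] By the third equation, $W(K,K')$ has exactly four vertices
      over~$(o,o)$. If~$\kappa=c(K)$ and~$\lambda=c(K')$, their profiles
      are~$(\kappa,\kappa)$, $(\kappa,\lambda)$, $(\lambda,\kappa)$
      and~$(\lambda,\lambda)$.
    \item[(b)] The map~$(y,y',g,e)\mapsto(y',y,\rho g,e)$ is an isomorphism
      from~$W(K',K)$ to~$W(K,K')$ which preserves profiles.
    \item[(c)] The map~$\hat\tau:(y,y',g,e)\mapsto(y,y',g,\tau e)$ is an
      automorphism of~$W(K,K')$ which reverses profiles.
  \end{enumerate}

  Let the \emph{type} of a vertex of~$Y_K$ consist of its image in~$Z_0$ and of
  the set of images in~$Z_1$ of the arrows it receives. There is only a set of
  types, while the cardinals~$c(K)$ are unbounded. We can therefore find~$K$
  and~$K'$ such that the same types occur in~$Y_K$ and in~$Y_{K'}$, and
  \[
    \kappa=c(K)\ <\ \lambda=c(K').
  \]
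  Let~$p=(y,y',g,e)$ be the vertex of~$W(K,K')$ with
  profile~$(\kappa,\lambda)$. By~(c), we have~$\hat\tau p\neq p$, and so
  \begin{equation}\label{eq:moved}
    \tau e\neq e.
  \end{equation}

  Choose~$\bar y$ in~$Y_{K'}$ with the type of~$y$, and~$\bar y'$ in~$Y_K$ with
  the type of~$y'$. For~$v\in\{y,\bar y\}$ and~$v'\in\{y',\bar y'\}$, the
  tuple~$(v,v',g,e)$ is a vertex over~$(o,o)$ of the appropriate~$W$.
  Write~$N(v,v')$ for the first entry of its profile. Let~$\Theta$ be the set of
  matching pairs formed by an arrow into~$g$ and an arrow into~$e$ lying
  over~$(t,s)$. Through the left leg of~$G$, each~$\theta\in\Theta$ determines a
  pair~$(z_\theta,z'_\theta)\in Z_1\times Z_1$. If~$|v|_z$ is the number of
  arrows into~$v$ over~$z$, then
  \[
    N(v,v')=\sum_{\theta\in\Theta}|v|_{z_\theta}\cdot|v'|_{z'_\theta}.
  \]
  By the choice of types, the nonzero terms are indexed by the same
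  subset~$\Theta'$ for all four choices of~$(v,v')$. It follows that
  \[
    N(\bar y,y')
    \ \leq\ \Big(\sum_{\theta\in\Theta'}|\bar y|_{z_\theta}\Big)
            \Big(\sum_{\theta\in\Theta'}|y'|_{z'_\theta}\Big)
    \ \leq\ N(\bar y,\bar y')\cdot N(y,y').
  \]
  The left-hand side is computed in~$W(K',K')$, so it equals~$\lambda$. We also
  have~$N(y,y')=\kappa$ and~$N(\bar y,\bar y')\in\{\kappa,\lambda\}$.
  Since~$\kappa\cdot\kappa=\kappa<\lambda$, we get~$N(\bar y,\bar y')=\lambda$.

  By~(b), the vertex~$q=(\bar y',\bar y,\rho g,e)$ of~$W(K,K')$ has
  profile~$(\lambda,\lambda)$ or~$(\lambda,\kappa)$. By~(a) and~(c), we
  have~$q=\hat\tau q$ in the first case and~$q=\hat\tau p$ in the second. In both
  cases the last coordinates give~$e=\tau e$, which
  contradicts~\eqref{eq:moved}.
\end{proof}

\subsection{Back to Simulations}

\begin{lem}\label{lem:retract}
  Let~$\C$ have finite limits. Suppose that there are left exact
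  functors~$\Lambda:\Set\to\C$ and~$\Gamma:\C\to\Set$ such that the canonical
  map~$2\to\Gamma\Lambda2$ is bijective. Then~$\PE_\C$ has no linear exponential
  comonad.
\end{lem}

\begin{proof}
  Put~$T=\Gamma\Lambda$. The fibers of~$T(K+K')\to T2\iso2$ are~$TK$ and~$TK'$,
  so~$T$ preserves binary coproducts. Moreover, $K\to TK$ is injective, since
  maps to~$2$ separate the elements of~$K$.

  View a set with an endofunction~$n$ as a polynomial in which~$a$ and~$d$ are
  identities. Any span of sets with endofunctions is then a simulation.
  Let~$K^+$ be the set~$K+\{o\}$ with the constant endofunction~$o$, and
  put~$P=\{t\}^+$. Let~$u_K:\One\to P$ be the point~$K^+\to P$ which sends~$K$
  to~$t$. Let~$f$ be the span
  \[
    P\times P\longleftarrow P+P\longrightarrow P
  \]
  whose left leg is~$p\mapsto(p,o)$ on one summand and~$p\mapsto(o,p)$ on the
  other, and whose right leg is the codiagonal. Then~$f\circ\tw=f$,
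  and~$f\circ(u_K\otimes u_{K'})$ is the point~$K^++K'^+\to P$.

  Send these data to~$\PE_\C$ using~$\Lambda$, and let~$F$ take a
  polynomial~$Q$ to the function~$\Gamma n:\Gamma Q_D\to\Gamma Q_I$. The
  object~$F\Lambda P$ has two arrows into the vertex~$o$, namely~$t$ and the
  counter move~$s=o$. The point~$x_{K,K'}$ comes from~$(TK)^++(TK')^+\to P$, so
  it has shape~$(|TK|,|TK'|)$. Lemma~\ref{lem:key} applies.
\end{proof}

This already covers~$\Set$. It also covers realizability toposes and categories
of assemblies, with~$\Lambda$ the usual functor~$\nabla$ and~$\Gamma$ the global
sections.

\begin{proof}[Proof of Proposition~\ref{prop:no}]
  Suppose first that~$\C$ is a preorder and that~$\PE_\C$ has an exponential.
  Each object~$V$, seen as a polynomial with identity maps, is the apex of a
  simulation~$v:\One\to\One$. Pullbacks are meets, so~$\wk\circ v^!=1$ forces the
  object of states of~$v^!$ to be terminal. Then~$\der\circ v^!=v$ shows that~$V$
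  is isomorphic to the object of states of the span~$\der$, which does not depend
  on~$V$. Hence~$\C$ is trivial.

  Suppose now that~$\C$ is not a preorder. We construct the functors of
  Lemma~\ref{lem:retract}, using that pullbacks preserve coproducts.
  Let~$O\rightarrowtail\One$ be the equalizer of the two
  injections~$\One\to\One+\One$. The two
  injections~$O\to O+O\iso O\times(\One+\One)$ coincide, so parallel maps out
  of~$O$ are equal. Therefore a nonempty coproduct of copies of~$O$ is~$O$,
  and~$O+\One\iso\One$. If~$O$ were terminal, the two injections~$Y\to Y+Y$ would
  coincide for every~$Y$, and~$\C$ would be a preorder. So~$O$ is not terminal.

  Put~$\Lambda K=O+\coprod_{k\in K}\One$. This preserves the terminal object.
  Given~$K\to J\leftarrow K'$, the object~$\Lambda K\times_{\Lambda J}\Lambda K'$
  is the coproduct of the pullbacks of the summands. A pair~$(k,k')$
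  contributes~$\One$ if~$k$ and~$k'$ have the same image. Otherwise it
  contributes~$O$, since the two summands involved form a retract
  of~$\Lambda J$. The pairs involving a summand~$O$ contribute~$O$. The total
  is~$\Lambda(K\times_JK')$, so~$\Lambda$ is left exact.

  It follows that~$\C[\One,\Lambda2]$ is a Boolean algebra, in
  which~$\mathsf{true}\neq\mathsf{false}$. Choose an ultrafilter~$\mathcal U$ in
  it. For~$b:\One\to\Lambda2$, let~$V_b\rightarrowtail\One$ be the pullback
  of~$\mathsf{true}$ along~$b$. We have~$V_{b\wedge b'}\iso V_b\times V_{b'}$
  and~$V_b+V_{\neg b}\iso\One$. Define
  \[
    \Gamma Y=\operatorname*{colim}_{b\in\mathcal U}\ \C[V_b,Y].
  \]
  The colimit is filtered, so~$\Gamma$ is left exact. A map~$h:V_b\to\Lambda2$
  extends to some~$b':\One\to\Lambda2$. It is true on~$V_{b\wedge b'}$ and false
  on~$V_{b\wedge\neg b'}$, and one of these two indices is in~$\mathcal U$.
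  Hence~$2\to\Gamma\Lambda2$ is onto. If~$\mathsf{true}$ and~$\mathsf{false}$
  agree on~$V_b$, then~$b$ agrees with~$\mathsf{false}$ on both~$V_b$
  and~$V_{\neg b}$, so that~$b=\mathsf{false}\notin\mathcal U$. The map is thus
  bijective.
\end{proof}


\section{Groupoids and Stacks: Exponential and Differential Structure}
\label{sec:yes}

Until section~\ref{sub:embed}, $\C$ is an $n$-topos with~$2\leq n\leq\infty$;
so is~$\Diag_\C$. The reader may think of groupoids. Write
\[
  SX=\coprod_{k\geq0}X^k/\!\!/\Sg_k
\]
for the colimit of the powers~$X^k$ over the groupoid of finite sets~$k$. For a
groupoid~$X$, this is the free symmetric monoidal groupoid on~$X$.

\begin{prop}\label{prop:yes}
  The category~$\PE_\C$ is a model of intuitionistic differential linear logic,
  with all small biproducts and with
  \[
    \Bang P\quad=\quad SP_I\xleftarrow{\ Sn\ }SP_D\xrightarrow{\ Sd\ }SP_A\xrightarrow{\ Sa\ }SP_I.
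  \]
\end{prop}

\subsection{Multiplicative and Additive Structure}
\label{sub:mall}

The constructions of~\cite{Hy1} carry over, and work equally for~$n=1$. We need
closure in a slightly stronger form. Write~$\mathrm{Sim}(P,Q)$ for the category
of simulations from~$P$ to~$Q$ and of all morphisms of spans between them.

\begin{lem}\label{lem:closed}
  There are a polynomial~$P\multimap Q$ and a
  simulation~$\mathsf{ev}:(P\multimap Q)\otimes P\to Q$, built with finite limits
  and dependent products, such that~$M\mapsto\mathsf{ev}\circ(M\otimes P)$ is an
  equivalence
  \[
    \mathrm{Sim}(T,P\multimap Q)\ \simeq\ \mathrm{Sim}(T\otimes P,Q)
  \]
  for every~$T$. This equivalence does not change objects of states or maps
  between them.
\end{lem}

\begin{proof}
  Use family notation. Write~$A(i)$ and~$D(a)$ for the moves and counter moves
  of~$P$, and~$B(j)$ and~$E(b)$ for those of~$Q$. By the two pullback conditions,
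  a simulation from~$P$ to~$Q$ is a family of states~$R(i,j)$ with a map
  \[
    R(i,j)\longrightarrow\prod_{a:A(i)}\ \sum_{b:B(j)}\ \prod_{e:E(b)}\ \sum_{d:D(a)}R(nd,ne),
  \]
  and a morphism of spans is a morphism of such coalgebras.

  The states of~$P\multimap Q$ are the pairs~$(i,j)$. Its moves are the pairs
  formed by~$f:A(i)\to B(j)$ and~$\varphi:\prod_a(E(fa)\to D(a))$. Its counter
  moves are the pairs~$(a,e)$ with~$e:E(fa)$, and they lead
  to~$(n\varphi(a,e),ne)$. The apex of~$\mathsf{ev}$ has states~$(i,j)$,
  moves~$(f,\varphi,a)$, counter moves~$e:E(fa)$ and the same next states. The
  left leg sends these to~$((i,j),i)$, $((f,\varphi),a)$
  and~$((a,e),\varphi(a,e))$. The right leg sends them to~$j$, $fa$ and~$e$.

  Let~$t$ and~$c$ range over the moves and counter moves of~$T$. Computing the
  pullback shows that~$M\mapsto\mathsf{ev}\circ(M\otimes P)$ keeps the family of
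  states~$R$ and composes its structure map with the natural map
  \[
    \prod_t\sum_{f,\varphi}\prod_{a,e}\sum_cR\big(nc,n\varphi(a,e),ne\big)
    \longrightarrow
    \prod_{t,a}\sum_b\prod_e\sum_{c,d}R(nc,nd,ne)
  \]
  given by~$b=fa$ and~$d=\varphi(a,e)$. This map is invertible by distributivity
  of~$\prod$ over~$\sum$, which holds in any locally cartesian closed
  $\infty$-category.
\end{proof}

Coproducts in~$\C$ are disjoint and stable under pullback. A span with one end
at~$\coprod_kP_k$ is therefore the same as a family of spans with ends at
the~$P_k$, and it is a simulation exactly when they all are. So~$\coprod_kP_k$
is a biproduct. Its injections and projections are~$(\iota_k)_*$
and~$\iota_k^*$, where the~$\iota_k$ are the coproduct injections. Note that
coproduct injections and codiagonals are cartesian.

\subsection{Exponentials and Derivatives}

The functor~$S$ is the monad for homotopy coherent commutative monoids.
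Write~$c_k:X^k\to SX$ for the colimit cocone, $\varepsilon=c_0$ and~$\uplus$ for
the unit and product of the monoid~$SX$, and~$\eta=c_1$ and~$\mu$ for the unit
and multiplication of the monad. Put~$\add=\uplus\circ(1\times\eta):SX\times X\to SX$.
The next lemma collects standard properties (see~\cite{GHK,Me19,MOV}), and its
proof is recalled in the appendix.

\begin{lem}\label{lem:S}
  In an $n$-topos with~$n\geq2$:
  \begin{enumerate}
    \item $S$ preserves pullbacks, and the naturality squares of~$c_k$ and~$\mu$
      are pullbacks;
    \item the canonical monoid maps~$\chi:S(X+Y)\to SX\times SY$
      and~$\chi_0:S\Zero\to\One$ are invertible;
    \item the pullbacks of~$\eta$ along~$\varepsilon$, $\eta$ and~$\uplus$ are
      respectively~$\Zero\to\One$, the identity of~$X$, and
      $[\eta\times\varepsilon,\varepsilon\times\eta]:X+X\to SX\times SX$;
    \item the following square is a pullback:
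      \[
      \begin{CD}
        SSX\times SX\times X @>{\add\circ(1\times\add)}>> SSX\\
        @V{(\uplus\circ(\mu\times1))\times1}VV @VV{\mu}V\\
        SX\times X @>{\add}>> SX.
      \end{CD}
      \]
  \end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
  Closure and biproducts were obtained in section~\ref{sub:mall}.
  On~$\Diag_\C$, the functor~$S$ is computed componentwise. Since it preserves
  pullbacks, it acts functorially on spans and it sends simulations to
  simulations. This defines~$\Bang$. Put
  \[
    \der=\eta^*,\qquad\dig=\mu^*,\qquad s=\chi^*,\qquad s_0=\chi_0^*,\qquad
    \overline\der=\eta_*.
  \]
  The squares of~$\eta_P$ and~$\mu_P$ at~$a$ and~$d$ are naturality squares
  in~$\C$, so these maps are cartesian by Lemma~\ref{lem:S}(1). The
  maps~$\chi$ and~$\chi_0$ are invertible. All five spans are thus simulations,
  and we can check the equations in~$\Span_{\Diag_\C}$, using Lemma~\ref{lem:S}
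  in~$\Diag_\C$.

  The families~$\eta^*$, $\mu^*$ and~$\chi^*$ are natural for spans~$f^*$
  because~$\eta$, $\mu$ and~$\chi$ are natural. They are natural for spans~$g_*$
  by~\eqref{eq:BC}, because the naturality squares are pullbacks. They are
  therefore natural for all spans. The same argument, reversed, applies
  to~$\eta_*$.

  The functor~$f\mapsto f^*$ is contravariant and monoidal, it commutes
  with~$S$, and it takes copairings to pairings. It turns the monad laws into the
  comonad laws. The free functor preserves coproducts and finite products of
  commutative monoids are biproducts, so~$\chi$ and~$\chi_0$ make~$S$ symmetric
  monoidal from~$+$ to~$\times$. This gives the corresponding property of~$s$
  and~$s_0$. Equation~\eqref{eq:seely} is the image of
  \[
    \chi\circ\mu\circ S[S\iota_1,S\iota_2]=(\mu\times\mu)\circ\chi
    \ :\ S(SP+SQ)\longrightarrow SP\times SQ,
  \]
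  which holds because both sides are monoid maps and agree on generators. We
  have obtained a linear exponential comonad.

  As~$\uplus=S[1,1]\circ\chi^{-1}$, and similarly for~$\varepsilon$, the derived
  maps are
  \[
    \con=\uplus^*,\quad\wk=\varepsilon^*,\quad
    \overline\con=\uplus_*,\quad\overline\wk=\varepsilon_*,\quad\partial=\add_*.
  \]
  The four equations~\eqref{eq:diff} are now the instances of~\eqref{eq:BC}
  given by the four pullbacks of Lemma~\ref{lem:S}(3) and~(4).
\end{proof}

\subsection{Freeness}

Spans in~$\Diag_\C$ form a symmetric monoidal $\infty$-category~\cite{Ha}.
Simulations form a symmetric monoidal subcategory~$\PE^\infty_\C$ of it, whose
homotopy category is~$\PE_\C$. The universal property of~$\Bang P$ holds at this
level.

\begin{prop}\label{prop:free}
  In~$\PE_\C^\infty$, the polynomial~$\Bang P$ is the cofree commutative comonoid
  on~$P$.
\end{prop}

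\begin{proof}
  The structure maps of the monoid~$SP$ are cartesian, so~$f\mapsto f^*$ makes it
  a commutative comonoid in~$\PE^\infty_\C$. We use the dual of the following
  criterion \cite[\S\S3.1.1, 3.1.3]{HA}: a commutative monoid~$F$ with a
  map~$P\to F$ is free on~$P$ if, for every~$Q$, the induced
  maps~$Q\otimes P^{\otimes k}\to Q\otimes F$ form a colimit cocone over the
  groupoid of finite sets.

  We must thus show that restriction along the~$c_k$ identifies the space of
  simulations~$T\to Q\otimes SP$ with the limit of the spaces of
  simulations~$T\to Q\otimes P^{\otimes k}$. For arbitrary spans, this is
  descent \cite[\S6.1.3]{HTT}. Indeed, $T\times Q\times SP$ is the colimit of
  the~$T\times Q\times P^k$ in the ambient $\infty$-topos, and being
  $(n-1)$-truncated is a local property of maps.

  Restrictions of simulations are simulations, because~$c_k$ is cartesian.
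  Conversely, let~$M$ be a span whose restrictions~$M_k$ are simulations. The
  maps~$M_k\to M$ are cartesian and cover each component of~$M$. The comparison
  map~$M_A\to M_I\times_{T_I}T_A$ pulls back, along~$(M_k)_I\to M_I$, to the
  comparison map of~$M_k$. It is thus invertible on a cover, hence invertible,
  and the left leg of~$M$ is $a$-cartesian. The same argument, with the
  cover~$(M_k)_A\to M_A$ and the fact that~$c_k$ is $d$-cartesian, shows that the
  right leg is $d$-cartesian.
\end{proof}

\subsection{A Full Embedding}
\label{sub:embed}

The inclusion of sets in groupoids does not give a full functor on simulations,
as a span between two sets may have a groupoid for apex. This can be corrected
without identifying any of the original simulations.

\begin{prop}\label{prop:embed}
  Let~$\C$ be an ordinary locally presentable, locally cartesian closed category.
  There are a model~$\mathbb M$ of intuitionistic differential linear logic and a
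  full and faithful strong symmetric monoidal functor~$\PE_\C\to\mathbb M$ which
  preserves~$\multimap$ and finite sums of parallel morphisms, and hence any
  finite biproducts.
\end{prop}

Choose a small dense subcategory of~$\C$ and let~$\X$ be the $2$-topos of
presheaves of groupoids on it. The nerve~$N:\C\to\X$ is full and faithful, and it
has a left adjoint~$L$. Let~$\mathcal W$ be the class of maps of~$\X$ all of
whose pullbacks are inverted by~$L$. For~$\C=\Set$, we can take~$\X$ to be
groupoids; then~$L=\pi_0$ and~$\mathcal W$ consists of the maps with connected
fibers. The first two points of the next lemma are familiar properties of such
reflections (compare~\cite{GK}).

\begin{lem}\label{lem:W}\leavevmode
  \begin{enumerate}
    \item We have~$L(X\times_{NB}X')\iso LX\times_BLX'$, and~$N$ preserves
      dependent products.
    \item The units~$X\to NLX$ are in~$\mathcal W$.
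    \item The class~$\mathcal W$ is closed under pullbacks, finite products,
      coproducts and~$S$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The comparison map in~(1) is invertible when~$X$ and~$X'$ are representable,
  since~$N$ preserves pullbacks. Both sides preserve colimits in each variable,
  so it is always invertible. In particular, $L$ commutes with pullback along
  maps of~$\C$. Passing to right adjoints gives the second claim.

  For~(2), $L$ sends the pullback of the unit along~$X'\to NLX$ to the
  isomorphism~$LX\times_{LX}LX'\to LX'$, by~(1).

  The class~$\mathcal W$ is closed under pullback and composition, hence under
  finite products. Suppose that the codomain of a map~$g$ is a colimit of
  objects~$Y_\alpha$, and that the pullback of~$g$ to each~$Y_\alpha$ is
  in~$\mathcal W$. Colimits are stable under pullback and preserved by~$L$,
  so~$g$ is in~$\mathcal W$. This applies to coproducts. It also applies to~$Sf$
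  for~$f\in\mathcal W$, because the pullback of~$Sf$ along~$c_k$ is~$f^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
  Let~$\approx$ be the least equivalence relation on parallel simulations
  in~$\X$ such that~$M\approx M'$ whenever there is a morphism of
  spans~$M\to M'$ whose component on states is in~$\mathcal W$. By
  Lemma~\ref{lem:W}(3), it is compatible with composition, tensor, pairing,
  copairing, finite sums and~$\Bang$. By Lemma~\ref{lem:closed}, it is compatible
  with currying. All the axioms of a model are equations between these
  operations, so~$\mathbb M=\PE_\X/{\approx}$ is a model by
  Proposition~\ref{prop:yes}.

  The nerve induces a strong symmetric monoidal functor~$\PE_\C\to\mathbb M$. It
  preserves~$\multimap$ and~$\mathsf{ev}$ by Lemma~\ref{lem:W}(1). It preserves
  finite sums because the comparison maps~$NM+NM'\to N(M+M')$
  and~$\Zero\to N\Zero$ are units.

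  Let~$M$ be a simulation from~$NP$ to~$NQ$. We have
  \[
    M_A\iso M_I\times_{NP_I}NP_A\qquad\text{and}\qquad M_D\iso M_A\times_{NQ_A}NQ_D.
  \]
  Both pullbacks are preserved by~$L$, so~$LM$ is a simulation from~$P$ to~$Q$.
  The unit gives~$M\approx NLM$, which proves fullness. If a morphism~$M\to M'$
  of such simulations is in~$\mathcal W$ on states, then~$LM\to LM'$ is
  invertible on states. By the same two pullbacks, it is then invertible on moves
  and on counter moves. The isomorphism class of~$LM$ thus only depends on the
  class of~$M$ under~$\approx$. Since~$LN\iso1$, this proves faithfulness.
\end{proof}


\section{Free Exponentials in the Quotient}
\label{sec:quot}

In this section, $\C$ is a Grothendieck topos. A \emph{$k$-fold covering} is a
map~$X\to B$ which becomes the projection~$\coprod_{i=1}^kB'\to B'$ after
pullback along some epimorphism~$B'\to B$. A \emph{finite covering} is a $k$-fold
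covering for some integer~$k\geq1$.

\begin{prop}\label{prop:quot}
  The category~$\PE_{\C\sim}$ has free exponentials if and only if~$\C$ is
  Boolean and every finite covering has a section. If~$\C$ is not Boolean,
  then~$\PE_{\C\sim}$ has no linear exponential comonad.
\end{prop}

The condition holds for sheaves on a complete Boolean algebra. It fails for
$G$-sets as soon as the group~$G$ is nontrivial: take the covering~$G/H'\to G/H$,
where~$H$ is a nontrivial cyclic subgroup and~$H'$ is a proper subgroup of finite
index in~$H$. Since free exponentials give a linear exponential comonad, the
proposition follows from the next three lemmas.

\subsection{Excluded Middle}

\begin{lem}
  If~$\C$ is not Boolean, neither~$\PE_{\C\sim}$ nor~$\Span_\C$ has a linear
  exponential comonad.
\end{lem}

\begin{proof}
  Take a subobject~$V'$ of some object~$B$ which has no complement.
  Then~$V=V'\vee\neg V'$ is a proper subobject of~$B$ which meets every nonzero
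  subobject. Choose an ultrafilter~$\mathcal U_1$ of complemented subobjects
  of~$B$ that avoids the proper ideal of those contained in~$V$. Then choose a
  maximal proper filter~$\mathcal U_0$ of subobjects of~$B$
  containing~$\mathcal U_1$ and~$V$. This filter is prime. The functors
  \[
    \Gamma_iY=\operatorname*{colim}_{B'\in\mathcal U_i}\ \C[B',Y]\qquad(i=0,1)
  \]
  are left exact and preserve finite coproducts. The natural
  map~$\Gamma_1\to\Gamma_0$ makes them a left exact functor~$\C\to\Set^\to$.
  Let~$F$ be its action on spans of states. Objects of~$\C$ can be seen as
  polynomials with identity maps, and spans in~$\C$ as simulations between these.
  It is thus enough to give the data of Lemma~\ref{lem:key} in~$\Span_\C$.

  For a nonempty set~$K$, let~$\pi:B_K\to B$ consist of~$K$ copies of~$B$ glued
  along~$V$. Put~$P=B_{\{s,t\}}$, with inclusions~$s,t:B\to P$. These define
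  elements of~$\Gamma_1P$, which have the same image~$o$ in~$\Gamma_0P$
  because~$V\in\mathcal U_0$. Let~$u_K$ be the point~$B_{K+\{s\}}\to P$ which
  sends~$K$ to~$t$. Let~$f$ be the symmetric span~$P\times P\leftarrow P+P\to P$
  with left leg~$[\langle1,s\pi\rangle,\langle s\pi,1\rangle]$ and with the
  codiagonal as right leg.

  The pullbacks of~$u_K$ along~$s$ and~$t$ are respectively~$B$ and~$B_K$.
  Hence~$f\circ(u_K\otimes u_{K'})=u_K+u_{K'}$. Moreover, $F(u_K)$ has a single
  vertex over~$o$. This vertex receives one arrow over~$s$ and~$c(K)$ arrows
  over~$t$, where~$c(K)$ is the size of the fiber of~$\Gamma_1B_K\to\Gamma_1B$
  over the identity of~$B$. Two distinct inclusions~$B\to B_K$ only agree on~$V$,
  which contains no member of~$\mathcal U_1$. So~$c(K)\geq|K|$, and
  Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{Finite Coverings}

\begin{lem}
  If~$\PE_{\C\sim}$ has free exponentials, every finite covering has a section.
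\end{lem}

\begin{proof}
  We first pass to~$\Span_\C$. Let~$C^\circ$ be the polynomial with states~$C$ and
  no moves. Morphisms~$C^\circ\to Q$ in~$\PE_{\C\sim}$ are arbitrary spans
  from~$C$ to~$UQ$. A commutative comonoid structure on~$C$ thus lifts
  to~$C^\circ$, and comonoid maps~$C^\circ\to Q$ are comonoid maps~$C\to UQ$. It
  follows that~$U$ preserves cofree commutative comonoids, so that~$\Span_\C$ has
  free exponentials.

  Let~$X\to B$ be a $k$-fold covering. We argue by induction on~$k$, and may
  assume~$k\geq2$. Let~$T\rightarrowtail X^k$ be the $\Sg_k$-torsor over~$B$ of
  enumerations of the fibers. For a finite $\Sg_k$-set~$\Phi$,
  put~$T[\Phi]=(T\times\Phi)/\Sg_k$, an object over~$B$. Let~$X_i$ be the object
  obtained in this way from the set of $i$-element subsets of~$\{1,\dots,k\}$.
  Thus~$X_1=X$ and~$X_k=B$, and~$C=X_1+\dots+X_k$ is the object of nonempty finite
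  subsets of fibers.

  Let~$\delta:C\to C\otimes C$ be the span which splits such a subset, in all
  possible ways, into an ordered pair of disjoint nonempty parts. It is
  coassociative and cocommutative. Adjoining a counit, which is a functorial
  operation, gives a commutative comonoid~$\One\oplus C$. Let~$Z$ be the cofree
  commutative comonoid on~$X$. Let~$h:\One\oplus C\to Z$ be the comonoid map
  lifting the projection onto~$X_1$, and let~$H:B\to Z$ be its restriction
  to~$X_k$.

  \smallskip\noindent\emph{The morphism~$H$ is monic.}
  Let~$E:Z\to X^k$ be the $k$-fold comultiplication followed by~$\der^{\otimes k}$.
  As~$h$ is a comonoid map, $E\circ H$ is the span~$B\leftarrow T\to X^k$.
  Let~$j:Z'\rightarrowtail Z$ be the image of the left leg of~$E$, and
  put~$H'=H\times_ZZ'$. Then~$T\iso H'\times_{Z'}E$, and~$T\to H'$ is an
  epimorphism. By cocommutativity, each~$\sigma\in\Sg_k$ acting on~$X^k$ lifts to
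  an automorphism of~$E$ over~$Z$, and so to an automorphism of~$T$ over~$H'$.
  Since~$T\to X^k$ is monic, the latter is the usual action of~$\sigma$.
  Hence~$T\to H'$ factors through an epimorphism~$B=T/\Sg_k\to H'$. This
  epimorphism is a section of~$H'\to B$, so it is invertible. We
  get~$j^*\circ H=b_*$ for some map~$b:B\to Z'$. The fiber of~$T$
  over~$\beta\in B$ is the image in~$X^k$ of the fiber of~$E$ over~$b(\beta)$,
  and it determines~$\beta$. So~$b$ is monic, and~$b^*\circ j^*\circ H=1$.

  \smallskip\noindent\emph{Two finite $\Sg_k$-sets.}
  Let~$G$ and~$G'$ range over the conjugacy classes of intransitive subgroups
  of~$\Sg_k$. The matrix of the numbers of $G'$-fixed points of~$\Sg_k/G$ is
  triangular with nonzero diagonal. Some positive constant function of~$G'$ is
  therefore an integer combination of the fixed point counts of the~$\Sg_k/G$.
  Moving the negative terms to the other side, we obtain finite
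  $\Sg_k$-sets~$\Phi$ and~$\Phi'$ such that:
  \begin{itemize}
    \item $\Phi$ has a fixed point, and all stabilizers in~$\Phi'$ are
      intransitive;
    \item each intransitive subgroup has as many fixed points in~$\Phi$ as
      in~$\Phi'$.
  \end{itemize}
  Let~$\Psi$ be the $\Sg_k$-set of proper nonempty subsets of~$\{1,\dots,k\}$. By
  Burnside's theorem, finite actions are determined by their numbers of fixed
  points under all subgroups. So~$\Phi$ and~$\Phi'$ become isomorphic when
  restricted to the stabilizer of any element of~$\Psi$. In other
  words, $\Phi\times\Psi\iso\Phi'\times\Psi$ over~$\Psi$.

  \smallskip\noindent\emph{Conclusion.}
  Let~$\varphi$ be the span~$B\leftarrow T[\Phi]\to B$. Let~$\theta:C\to C$
  be~$\varphi$ on~$X_k$ and the identity on the other summands. Define~$\varphi'$
  and~$\theta'$ likewise from~$\Phi'$. The restriction of~$\delta$ to~$X_k$ has
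  apex~$T[\Psi]$, so the isomorphism above gives~$\delta\theta=\delta\theta'$.
  The right leg of~$\delta$ only involves the~$X_i$ with~$i<k$, so
  applying~$\theta$ or~$\theta'$ to either output of~$\delta$ has no effect. It
  follows that~$\delta\theta$ is coassociative and cocommutative, and
  that~$\theta$ and~$\theta'$ are both morphisms from~$(C,\delta\theta)$
  to~$(C,\delta)$.

  Now~$h\circ(1\oplus\theta)$ and~$h\circ(1\oplus\theta')$ are comonoid maps which
  both lift the projection onto~$X_1$. They are equal by cofreeness,
  so~$H\varphi=H\varphi'$ and~$\varphi=\varphi'$. Since~$T[\Phi]\to B$ has a
  section, so does~$T[\Phi']\to B$. The stabilizers in~$\Phi'$ are intransitive,
  so there is an equivariant map~$\Phi'\to\Psi$. We get a section
  of~$T[\Psi]=X_1+\dots+X_{k-1}\to B$. This decomposes~$B$ as~$B_1+\dots+B_{k-1}$,
  where~$X$ contains an $i$-fold covering of~$B_i$. The induction hypothesis
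  concludes the proof.
\end{proof}

\subsection{Symmetric Powers}

\begin{lem}
  If~$\C$ is Boolean and every finite covering has a section,
  then~$\PE_{\C\sim}$ has free exponentials.
\end{lem}

\begin{proof}
  The biproducts of section~\ref{sub:mall} pass to the quotient, and the tensor
  distributes over them. In such a category, if the symmetries of
  each~$P^{\otimes k}$ have an equalizer~$P^{(k)}$ which is preserved by every
  functor~$Q\otimes-$, then~$\bigoplus_kP^{(k)}$ is the cofree commutative
  comonoid on~$P$ \cite{MTT,LMMP}.

  Put~$I=P_I$. As~$\C$ is Boolean, the orbit map~$I^k\to I^k/\Sg_k$ is a finite
  sum of finite coverings, one for each size of orbit. It thus has a section.
  Let~$J\rightarrowtail I^k$ be its image, and let~$r:I^k\to J$ send a tuple to
  the representative of its orbit. Using excluded middle again,
  write~$I^k=\coprod_{\sigma\in\Sg_k}I_\sigma$, where~$r$ agrees with~$\sigma$
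  on~$I_\sigma$.

  Let~$P^{(k)}$ have states~$J$, the moves and counter moves of~$P^{\otimes k}$
  that start in~$J$, and the next state map~$r\circ n^k$. Applying~$\sigma$ to
  everything that starts in~$I_\sigma$ extends~$r$ to a
  morphism~$P^{\otimes k}\to P^{(k)}$. It respects next states
  because~$r\sigma=r$ on states, and it is cartesian because it is bijective on
  fibers.

  The simulation~$Q\otimes r^*$ equalizes the symmetries in the quotient, again
  because~$r\sigma=r$ on states. It is monic there, as its span of states has a
  retraction given by restriction to~$J$. Suppose
  that~$M:T\to Q\otimes P^{\otimes k}$ equalizes the symmetries. Write its states
  as a family~$R(z,w)$, with~$z\in T_I\times Q_I$ and~$w\in I^k$. For
  each~$\sigma$ there is an isomorphism of families~$R(z,w)\iso R(z,\sigma w)$.
  Using it on~$I_\sigma$, we obtain an isomorphism~$\psi:R(z,w)\iso R(z,rw)$. Keep
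  the states, moves and counter moves of~$M$ that start over~$J$, and compose the
  next state map with~$\psi$. This is a simulation~$M':T\to Q\otimes P^{(k)}$,
  and~$\psi$ shows that~$(Q\otimes r^*)\circ M'=M$ in the quotient.
\end{proof}


\section*{Concluding Remarks}

\subsection*{Small Base Categories}

The proof of Lemma~\ref{lem:key} does not use digging, but it does use
arbitrarily large sets. We have not been able to remove the assumption on
coproducts from Proposition~\ref{prop:no} altogether. In particular, we do not
know whether~$\PE_\C$ can have an exponential for some nontrivial \emph{small}
locally cartesian closed category~$\C$.

\subsection*{Non-free Exponentials in the Quotient}

If~$\C$ is Boolean but has a finite covering without a section, as for sets with
an involution, Proposition~\ref{prop:quot} only excludes free exponentials.
Whether~$\PE_{\C\sim}$ always has some other exponential in that case is left
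open.


\begin{thebibliography}{LMMP13}

\bibitem[Bie95]{Bi} G.~M. Bierman, \emph{What is a categorical model of
  intuitionistic linear logic?}, TLCA 1995, LNCS 902.

\bibitem[BCLS20]{BCLS} R.~Blute, J.~R.~B. Cockett, J.-S.~P. Lemay and R.~A.~G.
  Seely, \emph{Differential categories revisited}, Appl. Categ. Structures
  \textbf{28} (2020).

\bibitem[BLO16]{BLO} R.~Blute, R.~B.~B. Lucyshyn-Wright and K.~O'Neill,
  \emph{Derivations in codifferential categories}, Cah. Topol. G\'eom. Diff\'er.
  Cat\'eg. \textbf{57} (2016).

\bibitem[CF23]{CF} P.~Clairambault and S.~Forest, \emph{The cartesian closed
  bicategory of thin spans of groupoids}, LICS 2023.

\bibitem[FGHW08]{FGHW} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel, \emph{The
  cartesian closed bicategory of generalised species of structures}, J. London
  Math. Soc. \textbf{77} (2008).

\bibitem[GHK22]{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-operads as
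  analytic monads}, Int. Math. Res. Not. (2022).

\bibitem[GK17]{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian
  closed $\infty$-categories}, Forum Math. \textbf{29} (2017).

\bibitem[HM25]{HM} E.~Harington and S.~Mimram, \emph{$\infty$-categorical models of
  linear logic}, FSCD 2025, LIPIcs 337, article 23.

\bibitem[Hau18]{Ha} R.~Haugseng, \emph{Iterated spans and classical topological
  field theories}, Math. Z. \textbf{289} (2018).

\bibitem[Hyv12]{Hy1} P.~Hyvernat, \emph{A linear category of polynomial diagrams},
  arXiv:1209.0940 (2012).

\bibitem[Hyv14]{Hy2} P.~Hyvernat, \emph{A linear category of polynomial functors
  (extensional part)}, Log. Methods Comput. Sci. \textbf{10}(2:2) (2014).

\bibitem[LMMP13]{LMMP} J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani,
  \emph{Weighted relational models of typed lambda-calculi}, LICS 2013.

\bibitem[Lem21]{Le} J.-S.~P. Lemay, \emph{Coderelictions for free exponential
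  modalities}, CALCO 2021.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University
  Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mel09]{Me09} P.-A. Melli\`es, \emph{Categorical semantics of linear
  logic}, Panoramas et Synth\`eses \textbf{27} (2009).

\bibitem[Mel19]{Me19} P.-A. Melli\`es, \emph{Template games and differential linear
  logic}, LICS 2019.

\bibitem[MOV26]{MOV} P.-A. Melli\`es, F.~Olimpieri and L.~Vaux Auclair, \emph{An
  explicit shuffle construction of the homotopy span model of differential linear
  logic}, arXiv:2610.10789 (2026).

\bibitem[MTT18]{MTT} P.-A. Melli\`es, N.~Tabareau and C.~Tasson, \emph{An explicit
  formula for the free exponential modality of linear logic}, Math. Structures
  Comput. Sci. \textbf{28} (2018).

\end{thebibliography}


\appendix
\section{Free Commutative Monoids in a Higher Topos}

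\begin{proof}[Proof of Lemma~\ref{lem:S}]
  We start with $\infty$-groupoids. There, $SX$ is the space of finite sets~$k$
  with a labeling~$k\to X$. The fiber of~$SX\to S\One$ over~$k$ is~$X^k$, so~$S$
  preserves pullbacks. A labeling by~$X+Y$ is a decomposition of~$k$ into a part
  labeled by~$X$ and a part labeled by~$Y$, and only the empty set can be labeled
  by~$\Zero$. This gives~(2).

  Each of the following maps to~$SX$ forgets a structure on the finite set~$k$
  which does not involve the labels:
  \begin{itemize}
    \item $c_l$ forgets a bijection of~$k$ with~$\{1,\dots,l\}$,
    \item $\uplus$ forgets a subset of~$k$,
    \item $\add$ forgets an element of~$k$,
    \item $\mu$ forgets a finite set~$k'$ and a map~$k\to k'$.
  \end{itemize}
  Each of them is thus a pullback of its instance at~$X=\One$, which
  completes~(1). For~(3) and~(4), it suffices to compare the structures on a
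  fixed~$k$. Point~(3) says that a singleton is not empty, that it has one
  enumeration and that it has two subsets. Point~(4) says that giving a
  map~$k\to k'$ and an element~$x\in k$ is the same as giving a
  decomposition~$k=k_1+k_2+\{x\}$ and a map~$k_1\to k''$. Indeed,
  take~$k_2+\{x\}$ to be the fiber containing~$x$, and~$k''$ to be~$k'$ without
  the image of~$x$.

  All of this is natural in~$X$, so it holds pointwise in presheaves of
  $\infty$-groupoids. An $\infty$-topos is a left exact localization of a category
  of such presheaves. The localization preserves colimits and finite limits. It
  therefore commutes with~$S$ and its structure maps, and it preserves all the
  pullbacks above.

  Finally, $SX\to S\One$ is locally a projection with fiber~$X^k$, and~$S\One$ is
  $1$-truncated. When~$n\geq2$, the $(n-1)$-truncated objects are thus closed
  under~$S$. They are also closed under limits and coproducts, so the lemma holds
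  in every $n$-topos with~$n\geq2$.
\end{proof}

\end{document}
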